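# Sample canonical correlation coefficients of high-dimensional random vectors with correlations of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf x\in\mathbb R^p$ and $\mathbf y\in\mathbb R^q$ be linear images of a random vector with independent entries, observed $n$ times, with $p$ and $q$ comparable to $n$. We determine the joint limit law of the largest sample canonical correlation coefficients (CCCs) with no restriction on the rank of the population correlation and no regularity assumption on its spectrum. One explicit function of the population CCCs gives the threshold, the centering and the scale. The limit is Tracy–Widom when no single population CCC dominates. In general it belongs to a family, indexed by sequences in $\ell^3$, that passes through the critical BBP laws and contains finite deformed GOE spectra. These laws are universal. Up to a factor $n^\tau$, the only regime left out is that of isolated outliers, where universality is known to fail. If no population CCC is near the threshold, a weak fourth moment suffices.

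## 1. Introduction

Canonical correlation analysis, introduced by Hotelling [15], reduces the linear dependence between $\mathbf x\in\mathbb R^p$ and $\mathbf y\in\mathbb R^q$, $q\le p$, to $q$ numbers. Their squares $t_1\ge\dots\ge t_q$ are the eigenvalues of $\Sigma_{yy}^{-1}\Sigma_{yx}\Sigma_{xx}^{-1}\Sigma_{xy}$. The squared sample CCCs $\lambda_1\ge\dots\ge\lambda_q$ are computed in the same way from the sample covariances of $n$ observations. The basic distributional problem is to describe the largest $\lambda_j$ in terms of the $t_i$ when $p$, $q$ and $n$ are comparable.

For independent vectors the answer is known. Wachter [24] found the limiting spectrum. The Tracy–Widom law is due to Johnstone [18] for Gaussian data, and to Han, Pan and Yang [14] and Yang [25] in general.

Next suppose that boundedly many $t_i$ are nonzero. Bao, Hu, Pan and Zhou [4] found a transition of BBP type [3] for Gaussian data, and Ma and Yang [21] proved its universality under a weak fourth moment condition. Outlier fluctuations are computed in [26], and canonical directions are studied in [8, 22]. Bykhovskaya, Gorin and Sodin [9] obtained the law of a critical spike for Gaussian data.

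Much less is known when the rank grows. For Gaussian data, the limiting spectral distribution was derived in [2, 27], and separated outliers were treated in [16, 8]. Edge laws for general populations are available for covariance matrices [10, 20, 19, 11], including noncentral ones [17]. To our knowledge, no edge law was known for CCCs of unbounded rank, even in the Gaussian case.

This paper removes the rank assumption. The main points are the following.

* Theorem 2.4 identifies every limit law of the leading sample CCCs outside the regime of isolated outliers. The $t_i$ may all be nonzero, and any number of them may approach the threshold, on any number of scales.
* Corollary 2.6 gives the Tracy–Widom law under a Lindeberg-type condition on the $t_i$.
* The limits do not depend on the distribution of the data. In the critical window this appears to be new even for rank one.
* Theorem 2.5 shows that the tail condition of [21] suffices, at any rank, when the $t_i$ stay away from the threshold.

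The proof does not use an optimal local law as an input. For Gaussian data we reduce to a Wishart-type matrix and show that its edge depends on the small population parameters only through three power sums. Deforming a population by comparison goes back to [20, 11]. In place of their resolvent expansions we use an elementary inequality for symmetric functions, based on a flow of real-rooted polynomials familiar from [1]. For general data we use a variant of the linearization in [25], with the interpolation and the third-order resummation of [19]. The required resolvent bounds are built into the test function, in the spirit of the cutoffs in [23].

We write $a\lesssim b$ for $|a|\le Cb$, and $a\sim b$ if $a\lesssim b\lesssim a$. An event holds with high probability if its complement has probability $O(n^{-D})$ for every $D$. We denote Schatten norms by $\|\cdot\|_k$, identity matrices by $1$ or $I$, and power sums by $P_k(\alpha)=\sum_i\alpha_i^k$.

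## 2. The model and main results

### 2.1 The model

Put $c_1=p/n$ and $c_2=q/n$.

**Assumption 2.1.** Fix a small $\tau>0$.

(i) We have $\mathbf x=T_1\mathbf z$ and $\mathbf y=T_2\mathbf z$, where $T_1,T_2$ are deterministic of full row rank, and $\mathbf z\in\mathbb R^d$ has independent entries of mean zero and variance one.

(ii) We have $\tau\le c_2\le c_1$, $c_1+c_2\le1-\tau$, $d\le n/\tau$ and $t_1\le1-\tau$.

(iii) For every $k$, $\mathbb E|z_i|^k\le C_k$.

This includes the signal-plus-noise structure of [21] with up to $O(n)$ factors. Let $Z$ be the $d\times n$ matrix whose columns are independent copies of $n^{-1/2}\mathbf z$, and put $X=T_1Z$, $Y=T_2Z$. The $\lambda_j$ are the squared cosines of the principal angles between the row spaces of $X$ and $Y$. Rank deficiency will have vanishing probability. By linear invariance we assume
$$T_1T_1^\top=I_p,\qquad T_2T_2^\top=I_q,\qquad T_1T_2^\top=R,$$
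where $R$ is rectangular diagonal with entries $\sqrt{t_i}$.

### 2.2 Preliminaries

Fix an integer $r\ge0$, the number of leading CCCs to be set aside as outliers. The main case is $r=0$. For $\xi\in(t_{r+1},1)$ define
$$\psi(\xi)=\frac1{1-\xi}+\frac1n\sum_{i>r}\frac{t_i}{\xi-t_i},\qquad g(\xi)=\frac1\xi\Big(1-\frac{1-c_1}{\psi(\xi)}\Big)\Big(1-\frac{1-c_2}{\psi(\xi)}\Big).\tag{2.1}$$

**Lemma 2.2.** The function $g$ has a unique critical point $t_c$, which is its minimizer. Put $\lambda_+=g(t_c)$. Then $t_c$, $1-t_c$, $\lambda_+$, $1-\lambda_+$, $\psi(t_c)$ and $\psi'(t_c)$ are all $\sim1$, and
$$\sum_{i>r}(t_c-t_i)^{-2}\lesssim n,\qquad ng''(t_c)\sim\sum_{i>r}(t_c-t_i)^{-3}.$$

*Proof.* Since $\psi$ is a sum of reciprocals of positive affine functions, Cauchy–Schwarz gives $\psi\psi''\ge2\psi'^2$. So $\Omega=1-1/\psi\in(0,1)$ is convex. We have $\xi g=F(\Omega)$ with $F(x)=(c_1+(1-c_1)x)(c_2+(1-c_2)x)$. Hence $\xi g$ is strictly convex, and $\xi^2g'$ is strictly increasing.

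At the left endpoint $g$ tends to $1/t_{r+1}\in(1,\infty]$. Near $1$ it is uniformly smooth, with $g(1)=1$ and $g'(1)=1-c_1-c_2$. This gives existence, uniqueness and $1-t_c\sim1-\lambda_+\sim1$. The bound $t_c\lambda_+\ge c_1c_2$ gives $t_c\sim\lambda_+\sim1$.

At $t_c$ we have $F'(\Omega)\Omega'=\lambda_+$, so $\Omega'\sim1$ and $\psi'>0$. The last inequality bounds $n^{-1}\sum_{i>r}t_i(t_c-t_i)^{-2}$. This gives the first displayed estimate, and then $\psi\sim\psi'\sim1$. Finally, $t_cg''=F''\Omega'^2+F'\Omega''\sim1+\psi''$. ∎

Define two scales and the rescaled population parameters by
$$\Psi=\Big(\frac{2\lambda_+}{n\psi'(t_c)g''(t_c)}\Big)^{1/3},\qquad \eta=\frac{g''(t_c)\Psi^2}2=\frac{\lambda_+}{n\psi'(t_c)\Psi},\qquad \alpha_i=\frac{\Psi}{t_c-t_{r+i}}.\tag{2.2}$$
By Lemma 2.2, $P_3(\alpha)\sim1$ and $n^{-1}(t_c-t_{r+1})\lesssim\Psi^3\lesssim n^{-1}$.

We now describe the limit laws. A Herglotz function is a holomorphic function on $\mathbb C_+$ with nonnegative imaginary part. Let $\mathfrak a_1>\mathfrak a_2>\cdots$ be the Airy$_1$ point process, so that $\mathfrak a_1$ has the GOE Tracy–Widom law. Let $S_{\rm Ai}$ be the random Herglotz function with spectral measure $\sum_j\delta_{\mathfrak a_j}$ such that $S_{\rm Ai}(\mathrm iy)-\sqrt{\mathrm iy}\to0$ in probability as $y\to\infty$. It is unique, since two candidates differ by an affine function. Existence is shown in Appendix A.

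Call $Q(\omega)=e_0+e_1\omega+e_2\omega^2$ *admissible* if $e_1,e_2\ge0$ and $e_1+e_2>0$. Given an integer $J$, define $S_Q$ and a $J\times J$ matrix function $\mathcal G_Q$ as follows. If $e_2>0$, put
$$S_Q(z)=e_2^{-1/3}S_{\rm Ai}\Big(\frac{z-\min Q}{e_2^{1/3}}\Big)-\frac{e_1}{2e_2},\qquad \mathcal G_Q(z)=S_Q(z)+\sum_j\frac{\mathbf w_j\mathbf w_j^\top-1}{\min Q+e_2^{1/3}\mathfrak a_j-z},$$
where the $\mathbf w_j$ are standard Gaussian vectors, independent of each other and of the $\mathfrak a_j$. If $e_2=0$, put
$$S_Q(z)=(z-e_0)/e_1,\qquad \mathcal G_Q(z)=S_Q(z)+e_1^{-1/2}V,$$
where $V$ is a GOE matrix with off-diagonal variance one.

**Definition 2.3.** Let $\mathcal K=\{\alpha_1\ge\alpha_2\ge\dots\ge0:P_3(\alpha)\le1\}$, with coordinatewise convergence. Let $\mathcal A(0)$ be the law of $(\mathfrak a_j)$. If $\alpha\in\mathcal K$ has exactly $J\ge1$ nonzero terms, put
$$Q_\alpha(\omega)=-P_1(\alpha)+P_2(\alpha)\omega+(1-P_3(\alpha))\omega^2,$$
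and let $\mathcal A(\alpha)$ be the law of the decreasingly ordered zeros of $\det\big(\operatorname{diag}(1/\alpha_i)+\mathcal G_{Q_\alpha}(z)\big)$. Finite lists are continued by $-\infty$.

For $J=1$ and $\alpha_1<1$ this is, up to an affine map, the Airy–Green description [9] of the critical BBP law of [5]. If $P_3(\alpha)=1$, it is the spectrum of the $J\times J$ matrix $\sqrt{P_2}\,V-P_2\operatorname{diag}(1/\alpha_i)-P_1$. Multi-parameter deformations of the complex Airy process appear in [6].

### 2.3 The main results

**Theorem 2.4.** The map $\alpha\mapsto\mathcal A(\alpha)$ extends continuously to $\mathcal K$. Suppose that Assumption 2.1 holds, that
$$t_c-t_{r+1}\ge n^{-1/2+\tau},\tag{2.3}$$
and, if $r\ge1$, that $(t_r-t_c)/\Psi\to\infty$. If $\alpha_i\to\alpha_i^*$ for each $i$, then $\alpha^*\in\mathcal K$ and
$$\Big(\frac{\lambda_{r+j}-\lambda_+}{\eta}\Big)_{j\ge1}\Longrightarrow\mathcal A(\alpha^*)$$
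in the sense of finite-dimensional distributions. If $r\ge1$, then also $(\lambda_r-\lambda_+)/\eta\to\infty$ in probability.

The $\alpha_i$ are bounded, so they always converge along subsequences. The theorem therefore lists all possible limits under its other hypotheses.

**Theorem 2.5.** If $\min_{1\le i\le q}|t_i-t_c|\ge\tau$, then Theorem 2.4 remains true with Assumption 2.1 (iii) replaced by
$$\lim_{s\to\infty}s^4\sup_{n,i}\mathbb P(|z_i|\ge s)=0.$$

**Corollary 2.6.** In Theorem 2.4, the limit is the Airy$_1$ process whenever
$$\sum_{i>r}\Big(\frac{t_c-t_{r+1}}{t_c-t_i}\Big)^3\to\infty.\tag{2.4}$$
In particular, under Assumption 2.1 and with $r=0$, the variable $(\lambda_1-\lambda_+)/\eta$ is asymptotically Tracy–Widom if $t_c-t_1\gg n^{-1/3}$. The same is true if $t_1$ has multiplicity at least $n^\tau$, whatever the other $t_i$ are.

*Proof.* Since $P_3(\alpha)\sim1$, (2.4) says that $\alpha_1\to0$. The first special case follows from $\Psi\lesssim n^{-1/3}$. In the second, Lemma 2.2 gives $t_c-t_1\gtrsim n^{-1/2+\tau/2}$. ∎

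**Remark 2.7.** If $t_i=0$ for $i>r$, then $t_c$, $\lambda_+$ and $\eta$ are the threshold, the edge and the Tracy–Widom scale of [4, 21]. In general they depend on the whole population. As one spike crosses the threshold, $\alpha_1^*$ runs from $0$ to $1$, and the law of the top point changes from Tracy–Widom to $N(-2,2)$.

**Remark 2.8.** Lemma 2.2 shows that $t_c-t_{r+1}\gtrsim n^{-1/2}$ for every population. This order is attained when $t_{r+1}$ creates an isolated outlier. The law of such an outlier depends on fourth cumulants [26], so the exponent $1/2$ in (2.3) is optimal. We do not treat that regime. We also do not claim that the moment conditions are necessary.

Section 3 analyzes a Wishart-type model. Section 4 deduces Theorem 2.4 for Gaussian data with $r=0$, and Section 5 completes the proofs. Two Gaussian estimates are proved in the appendices.

## 3. A Wishart-type model

We use three standard facts about Herglotz functions. They satisfy $|S'(z)|\le\operatorname{Im}S(z)/\operatorname{Im}z$. A family bounded at one point is relatively compact for locally uniform convergence. Such convergence implies vague convergence of the spectral measures.

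To detect points that escape to $+\infty$, put
$$\phi(x)=\pi^{-1}\big(2\arg(\mathrm i-x)-\arg(2\mathrm i-x)\big)=\mathbf 1_{x>0}+O\big((1+|x|)^{-3}\big).$$
Suppose that configurations $(x_j)$ converge vaguely to $\mathfrak x_1\ge\mathfrak x_2\ge\cdots$, with $\sum_j(1+x_j^2)^{-1}$ bounded. Then for every $K>\mathfrak x_1$,
$$\sum_j\phi(x_j)=\sum_j\phi(\mathfrak x_j)+\#\{j:x_j>K\}+o(1).\tag{3.1}$$

In this section $h\in\mathbb R$, $\beta>0$ and $\alpha\in[0,\infty)^M$ are free parameters, with $M\le N$. Let $\mathbf g_i$ be independent standard Gaussian vectors in $\mathbb R^N$, and put
$$\mathsf W=h-\sum_i\frac{\alpha_i\beta}{\alpha_i-\beta}\,\mathbf g_i\mathbf g_i^\top,\qquad S(z)=\operatorname{Tr}(\mathsf W-z)^{-1}-\frac1\beta,$$
$$\zeta(\omega)=h-\frac{N\beta}{1+\beta\omega}+\sum_i\frac{\alpha_i}{1+\alpha_i\omega}.$$
If $\alpha_i=\beta$, we omit the $i$-th term of $\mathsf W$ and compress the matrix to $\mathbf g_i^\perp$. The resolvent is then continuous in $\alpha$.

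A superscript $(\mathcal I)$ means that $\alpha_i$ is set to zero for $i\in\mathcal I$. With $A=\operatorname{diag}(\alpha_i)_{i\in\mathcal I}$, define
$$\mathcal G_{\mathcal I}(z)=\big(\mathbf g_i^\top(\mathsf W^{(\mathcal I)}-z)^{-1}\mathbf g_k\big)_{i,k\in\mathcal I}-\frac1\beta=S^{(\mathcal I)}(z)+\sum_j\frac{\mathbf w_j\mathbf w_j^\top-1}{x_j^{(\mathcal I)}-z},\tag{3.2}$$
$$L_{\mathcal I}=\operatorname{Tr}\log\big(1+A^{1/2}\mathcal G_{\mathcal I}A^{1/2}\big).$$
Here the sum runs over all eigenvalues of $\mathsf W^{(\mathcal I)}$, and the $\mathbf w_j$ are standard Gaussian vectors independent of that matrix. Write $L=L_{\{1,\dots,M\}}$ and $\mathcal N=\pi^{-1}\operatorname{Im}(2L(\mathrm i)-L(2\mathrm i))$. The Schur complement formula gives
$$L=L^{(\mathcal I)}+L_{\mathcal I},\qquad S=S^{(\mathcal I)}-L_{\mathcal I}',\qquad 0\le\operatorname{Im}L_{\mathcal I}\le\pi|\mathcal I|.\tag{3.3}$$

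We consider sequences of models with $\alpha_1\ge\dots\ge\alpha_M>\beta$ and
$$\beta\to0,\quad N\beta^2\to\infty,\quad h\sim N\beta,\quad \sum_i\alpha_i(\alpha_i-\beta)\sim N\beta^2,\quad P_3(\alpha)\lesssim1.\tag{3.4}$$
These conditions imply $N\beta^3\lesssim1$. Let $x_1\ge x_2\ge\cdots$ be the eigenvalues of $\mathsf W$ below $h$. Up to a real constant, $L(z)=\sum_j\log(z-x_j)-M\log(h-z)$. Hence $\mathcal N=\sum_j\phi(x_j)+o(1)$. This remains true if some $\alpha_i$ equal $\beta$.

We say that a sequence has *type* $Q$ if the second-order Taylor polynomial of $\zeta$ at $0$ converges to an admissible $Q$. Put
$$\zeta_{\alpha^*}(\omega)=\omega^2-\sum_i\frac{(\alpha_i^*)^4\omega^3}{1+\alpha_i^*\omega}=(1-P_3(\alpha^*))\omega^2+\sum_i\frac{(\alpha_i^*)^3\omega^2}{1+\alpha^*_i\omega}.$$

**Theorem 3.1.** Assume (3.4), and suppose that $\zeta(\omega)\to\zeta_{\alpha^*}(\omega)$ for rational $\omega\in[0,1]$, where $\alpha^*\in\mathcal K$. Then $\max(x_1,0)$ is tight, and $S\Rightarrow S_{\alpha^*}$ for a random Herglotz function $S_{\alpha^*}$ with $y\operatorname{Im}S_{\alpha^*}(\mathrm iy)\to\infty$ as $y\to\infty$. Its law depends only on $\alpha^*$. The law of its ordered poles is continuous in $\alpha^*$, and it agrees with Definition 2.3 for finitely supported $\alpha^*$.

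We need three lemmas. A *test function* is an expression $\Phi(S(z_1),\dots,S(z_k),\mathcal N)$, with $\Phi$ smooth and compactly supported, that vanishes unless $\operatorname{Im}z_1\operatorname{Im}S(z_1)\ge100$.

**Lemma 3.2.** For every test function, $U(\alpha)=\mathbb E\Phi$ is symmetric in the $\alpha_i$. Its partial derivatives of order at most four are bounded on $[0,\infty)^M$ by a constant $C_\Phi$ independent of $M,N,h,\beta$.

*Proof.* We first record a small ball estimate. Let $\theta_j\in[0,1]$ with $\sum_j\theta_j\ge K$. Let $\mathbf w_j$ be independent centered Gaussian vectors in dimension at most four, with covariances $\sim1$. Then
$$\mathbb P\Big(\lambda_{\min}\Big(\sum_j\theta_j\mathbf w_j\mathbf w_j^\top\Big)\le\varepsilon\Big)\le C_K\varepsilon^{K/2-6}.\tag{3.5}$$
To see this, decrease the weights so that their sum is $K$. For a fixed unit vector, the exponential Markov inequality bounds the probability that the quadratic form is at most $3\varepsilon$ by $C\prod_j(1+c\theta_j/\varepsilon)^{-1/2}\le C_K\varepsilon^{K/2}$. The norm of the matrix exceeds $1/\varepsilon$ with exponentially small probability. An $\varepsilon^2$-net of the sphere now gives (3.5).

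Fix $\mathcal I$ with $|\mathcal I|\le4$ and condition on $\mathsf W^{(\mathcal I)}$. By (3.3), $|L_{\mathcal I}'(z)|\le4\pi/\operatorname{Im}z$. So $\Phi$ vanishes for all values of $A$ unless
$$|S^{(\mathcal I)}(z_1)|\le C\qquad\text{and}\qquad\operatorname{Im}z_1\operatorname{Im}S^{(\mathcal I)}(z_1)\ge100-4\pi.$$
In that case (3.2) shows that $\mathcal G=\mathcal G_{\mathcal I}$ and $\mathcal G'$ have bounded moments at each fixed $z$. By (3.5) with $\theta_j=(\operatorname{Im}z_1)^2/|x^{(\mathcal I)}_j-z_1|^2$, the matrix $(\operatorname{Im}\mathcal G)^{-1}$ has a bounded sixteenth moment.

If $\mathbf v=(1+A\mathcal G)\mathbf u$, then $\operatorname{Im}\langle\mathcal G\mathbf u,\mathbf v\rangle=\operatorname{Im}\langle\mathcal G\mathbf u,\mathbf u\rangle$. Therefore, uniformly in $A$,
$$\|(1+A\mathcal G)^{-1}\|\le\|\mathcal G\|\,\|(\operatorname{Im}\mathcal G)^{-1}\|.$$
We have $\partial_{\alpha_i}L_{\mathcal I}=[\mathcal G(1+A\mathcal G)^{-1}]_{ii}$ and $\partial_{\alpha_i}L'_{\mathcal I}=[(1+\mathcal GA)^{-1}\mathcal G'(1+A\mathcal G)^{-1}]_{ii}$. A derivative of $\Phi$ of order at most four contains at most eight such inverses. We may thus differentiate under the expectation, and the bound follows. ∎

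**Lemma 3.3.** Let $U$ be a symmetric function on $[0,\infty)^M$ whose fourth partial derivatives are bounded by $\Lambda$. If $P_k(\alpha)=P_k(\alpha')$ for $k=1,2,3$, then
$$|U(\alpha)-U(\alpha')|\le2\Lambda\big(P_4(\alpha)+P_4(\alpha')\big).$$

*Proof.* Suppose that four coordinates satisfy $a_1<a_2\le a_3<a_4$. Replace them by the roots of $f_s(x)=\prod_i(x-a_i)+s$. For small $s>0$ these are distinct and lie in $(a_1,a_4)$. By Newton's identities, $P_1,P_2,P_3$ are unchanged and $P_4$ decreases by $4s$. Moreover,
$$\frac{\mathrm dU}{\mathrm ds}=-\sum_{i=1}^4\frac{\partial_iU}{f_s'(a_i(s))}=-\mathfrak d_3\mathfrak d_2\mathfrak d_1\partial_1U.$$
Here $\mathfrak d_kf=(f-f\circ\sigma_k)/(a_k-a_{k+1})$, where $\sigma_k$ exchanges $a_k$ and $a_{k+1}$. The second equality is the recursion for divided differences, combined with the symmetry of $U$. Each $\mathfrak d_kf$ is an average of $(\partial_k-\partial_{k+1})f$ over a segment. Hence $|\mathrm dU/\mathrm ds|\le8\Lambda$.

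Consider the compact set of $\gamma$ that have the same $P_1,P_2,P_3$ as $\alpha$ and satisfy $|U(\gamma)-U(\alpha)|\le2\Lambda(P_4(\alpha)-P_4(\gamma))$. Choose $\gamma$ in it with minimal $P_4$. No move is possible, so at most one coordinate of $\gamma$ lies strictly between its minimum and its maximum. Define $\gamma'$ from $\alpha'$ in the same way. It suffices to show that $\gamma$ and $\gamma'$ agree up to order.

Let $D(x)=\#\{\gamma_i\le x\}-\#\{\gamma_i'\le x\}$. Below the larger of the two minima, one counting function is zero, so $D$ does not change sign. The same holds above the smaller of the two maxima. In between, $D=k+\mathbf 1_{x\ge u}-\mathbf 1_{x\ge u'}$ for an integer $k$, and again there is no sign change. Thus $D$ changes sign at most twice. But $D$ is orthogonal to $1,x,x^2$, so $D=0$. ∎

**Lemma 3.4.** Consider a sequence of type $Q$ satisfying (3.4), in which all $\alpha_i$ equal a number $\alpha_0\to0$ with $\alpha_0-\beta\gtrsim\beta$. Then $S\Rightarrow S_Q$ and $\max(x_1,0)$ is tight.

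This concerns the smallest eigenvalues of a white Wishart matrix. It is proved in Appendix A.

*Proof of Theorem 3.1.* We have
$$\zeta(\omega)=\zeta(0)+\zeta'(0)\omega+\omega^2\Big(\sum_i\frac{\alpha_i^3}{1+\alpha_i\omega}-\frac{N\beta^3}{1+\beta\omega}\Big),$$
and the bracket is bounded on a half-plane $\operatorname{Re}\omega>-c$. By Vitali's theorem, $\zeta\to\zeta_{\alpha^*}$ there. So $P_k(\alpha)\to P_k(\alpha^*)$ for $k\ge4$, which implies $\alpha_i\to\alpha_i^*$ for each $i$.

**Step 1: replacing the small parameters.** Fix $J\ge0$, and suppose that the model without $\alpha_1,\dots,\alpha_J$ has type $Q$. With sums over $i>J$, put
$$s_2=\sum\alpha_i(\alpha_i-\beta),\quad \alpha_0=\frac{\sum\alpha_i^2(\alpha_i-\beta)}{s_2},\quad N_0=\frac{s_2}{\alpha_0(\alpha_0-\beta)},\quad N_1=\frac{\sum\alpha_i-N_0\alpha_0}{\beta}.$$
Then $\sum\alpha_i^k=N_0\alpha_0^k+N_1\beta^k$ for $k=1,2,3$. By (3.4), $\alpha_0\to0$. Cauchy–Schwarz gives $\alpha_0-\beta\ge s_2/\sum\alpha_i$, so $N_1\ge0$. Since $\sum\alpha_i=N\beta-h+O(1)$, we also get $\alpha_0-\beta\gtrsim\beta$ and $M,\,N_0+N_1\le(1-c)N$.

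Let $\alpha'$ consist of $\alpha_1,\dots,\alpha_J$, together with $\lfloor N_0\rfloor$ copies of $\alpha_0$ and $\lfloor N_1\rfloor$ copies of $\beta$. Its first three power sums differ from those of $\alpha$ by $o(1)$. Append $(\varepsilon,2\varepsilon,3\varepsilon)$ to $\alpha$ and a nearby triple to $\alpha'$, so that the three sums agree exactly. This is possible by the inverse function theorem, and it changes $U$ by $O(\varepsilon)$. Pad with zeros and apply Lemma 3.3 with the first $J$ coordinates fixed. Letting $\varepsilon\to0$ gives
$$\limsup|U(\alpha)-U(\alpha')|\le2C_\Phi\limsup\sum_{i>J}\alpha_i^4.\tag{3.6}$$

Consider the model $\alpha'$ and let $\mathcal I=\{1,\dots,J\}$. The copies of $\beta$ only reduce the dimension, so Lemma 3.4 applies to $\mathsf W^{(\mathcal I)}$. By (3.1), $(S^{(\mathcal I)},\mathcal N^{(\mathcal I)})$ converges in law.

Split the sum in (3.2) at $|x_j^{(\mathcal I)}|=K$, with $K\to\infty$ slowly. The near part converges to the corresponding series over the poles of $S_Q$. The far part is asymptotically independent of $z$. Its coefficients tend to zero, and their squares sum to $\lim_{y\to\infty}\operatorname{Im}S_Q(\mathrm iy)/y+o(1)$. This limit is $0$ if $e_2>0$ and $1/e_1$ otherwise. By the central limit theorem, $\mathcal G_{\mathcal I}\Rightarrow\mathcal G_Q$ jointly with $S^{(\mathcal I)}$.

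By (3.3), $(S,\mathcal N)$ for the model $\alpha'$ therefore converges to a limit determined by $Q$ and $A^*=\operatorname{diag}(\alpha_1^*,\dots,\alpha_J^*)$. Its first component is
$$S_Q-\partial_z\log\det(1+A^*\mathcal G_Q).\tag{3.7}$$

A law under which $y\operatorname{Im}S(\mathrm iy)\to\infty$ is determined by test functions, and convergence of test functions to such a law implies weak convergence. Taking $J=0$ and using (3.1), we obtain:

$(*)$ *If (3.4) holds, the type is $Q$, and $\alpha_1\to0$, then $S\Rightarrow S_Q$ and $\max(x_1,0)$ is tight.*

**Step 2: tightness.** For $b\ge1$ put $s^2=\zeta_{\alpha^*}'(b)\ge1/2$. Since $\zeta'_{\alpha^*}$ is concave and vanishes at $0$, we have $0\le\zeta''_{\alpha^*}(b)\le s^2/b$. The matrix $(\mathsf W-\zeta_{\alpha^*}(b))/s$ is again a model of our form, with parameters
$$\frac{\beta}{s(1+b\beta)}\qquad\text{and}\qquad\frac{\alpha_i}{s(1+b\alpha_i)}\le\frac2b.$$
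Its function $S$ is $z\mapsto s\big(S(\zeta_{\alpha^*}(b)+sz)-b\big)$, and its type is $\omega+e_2\omega^2$ with $e_2\le1/b$.

If $b\to\infty$ and $N$ grows fast enough, $(*)$ applies with $Q(\omega)=\omega$. It follows that for all $y,\varepsilon>0$ there is $b$ such that, for all large $N$, with probability at least $1-\varepsilon$,
$$x_1\le\zeta_{\alpha^*}(b),\qquad\big|s\big(S(\zeta_{\alpha^*}(b)+\mathrm isy)-b\big)-\mathrm iy\big|\le1.$$
Thus $S$, $\max(x_1,0)$ and $\mathcal N$ are tight. Since $y$ is arbitrary, every subsequential limit satisfies $\sup_z\operatorname{Im}z\operatorname{Im}S(z)=\infty$ almost surely. Equivalently, $y\operatorname{Im}S(\mathrm iy)\to\infty$.

**Step 3: identification.** Without $\alpha_1,\dots,\alpha_J$, the model has type $Q_{(\alpha^*_1,\dots,\alpha^*_J)}$. The right side of (3.6) tends to zero as $J\to\infty$. So the expectation of every test function converges to a number depending only on $\alpha^*$. By Step 2 this proves convergence in law. For finitely supported $\alpha^*$ the limit is (3.7), whose poles are the points of Definition 2.3.

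Finally, every $\alpha^*\in\mathcal K$ arises with uniform constants in (3.4). Take a slowly growing number of its nonzero terms and $\lfloor N/4\rfloor$ copies of a value $(2+o(1))\beta$, with $N\beta^3\to1-P_3(\alpha^*)$ and $N\beta^2\to\infty$. Tune this value and $h$ so that $\zeta(0)=\zeta'(0)=0$. Since $\zeta_{\alpha^*}$ is continuous in $\alpha^*$, a diagonal argument gives continuity of the limit law. ∎

## 4. Proof of Theorem 2.4 for Gaussian data

In this section the data are Gaussian and $r=0$. By (2.3),
$$n^{-1/2+\tau/3}\lesssim\Psi\lesssim n^{-1/3},\qquad \eta\sim(n\Psi)^{-1}\ll\Psi.\tag{4.1}$$
We claim that, uniformly for bounded $\omega\ge0$,
$$\eta^{-1}\big(g(t_c+\Psi\omega)-\lambda_+\big)\to\zeta_{\alpha^*}(\omega).\tag{4.2}$$
The two sides agree to second order at $0$. Regard $g$ as a function of $(\xi,\psi)$. Criticality gives $\partial_\psi g=\lambda_+/(t_c\psi'(t_c))$ at $t_c$. Also $g'''=\partial_\psi g\,\psi'''+O(1+\psi'')$. So the third derivative of the left side of (4.2) is
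$$-6\sum_i\frac{t_i}{t_c}\frac{\alpha_i^4}{(1+\alpha_i\omega)^4}+o(1),$$
which tends to $\zeta'''_{\alpha^*}(\omega)$. This proves (4.2). In particular $\zeta_{\alpha^*}\ge0$, and letting $\omega\to\infty$ gives $\alpha^*\in\mathcal K$.

The next lemma is proved in Appendix B.

**Lemma 4.1.** Assume (4.1). Let $D=\operatorname{diag}(d_1,\dots,d_q)$ with $0\le d_i<s_0\sim1$ and $\sum_i(s_0-d_i)^{-3}\lesssim\Psi^{-3}$. Put $u(s)=n^{-1}\sum_id_i/(s-d_i)$. Let $\Gamma$ have independent $N(0,1/n)$ entries, and consider one of the following cases:

(a) $\Gamma$ is $q\times n$, $\ \mathsf M=D^{1/2}\Gamma$, $\ f=s(1+u)$ and $m=(c_2+u)/f$;

(b) $\Gamma$ is $q\times p$, $\ \mathsf M=(D^{1/2},0)+\Gamma$, $\ f=(s+c_1+u)(s+c_2+u)/s$ and $m=(c_2+u)/(s+c_2+u)$.

Suppose that $f'(s_0)\gtrsim1$. Then the eigenvalues $\mu_i$ of $\mathsf M\mathsf M^\top$ are at most $f(s_0)-c\Psi$ with high probability, and
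$$\sum_i(f(s_0)-\mu_i)^{-2}=O_P(n),\qquad\sum_i(f(s_0)-\mu_i)^{-3}=O_P(\Psi^{-3}).$$
Moreover, for each deterministic $s\in[s_0,s_0+1]$,
$$\frac1n\sum_i\frac1{f(s)-\mu_i}=m(s)+o_P(\eta).$$

We use the classical reduction to a noncentral Fisher matrix, as in [2, 16]. Put $d_i=t_i/(1-t_i)$. After rescaling rows, $Y=D^{1/2}X_1+E$, where $X_1$ consists of the first $q$ rows of $X$ and $E$ is independent Gaussian noise. Project $Y$ on the row space of $X$ and on its complement. This gives the following three steps.

1. Let $\mu_i$ be the eigenvalues in case (a).
2. Let $\nu_i$ be the eigenvalues in case (b), with the $\mu_i$ as input and new noise.
3. The numbers $1/\lambda_j-1$ are distributed as the nonzero eigenvalues of $n^{-1}\sum_i\nu_i^{-1}\mathbf g_i\mathbf g_i^\top$, with $N=n-p$.

Let $\xi\ge t_c$ with $\xi-t_c\lesssim\Psi$. In the first step take $s=\xi/(1-\xi)$. Then $u=(1-\xi)\psi-1$ and $f=\xi\psi$. Lemma 2.2 verifies the hypotheses of Lemma 4.1, which gives
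$$\frac1n\sum_i\frac{\mu_i}{\xi\psi-\mu_i}=u+o_P(\eta).$$

In the second step take $s=\xi\psi$, so that $s+u=\psi-1$. The functions built from the $\mu_i$ then satisfy
$$f=g\psi+o_P(\eta),\qquad m=1-\frac1g+\frac{1-c_1}{g\psi}+o_P(\eta).$$
Since $f''=O_P(n^{-1}\Psi^{-3})=o_P(1/\Psi)$, a difference quotient with step $\Psi$ gives $f'(s_0)=(g\psi)'/(\xi\psi)'+o_P(1)$, with derivatives taken at $t_c$. This ratio is $\sim1$. So Lemma 4.1 applies conditionally on the $\mu_i$, and
$$\frac1n\Big(\frac{N}{g\psi}-\sum_i\frac1{g\psi-\nu_i}\Big)=\frac1{g(\xi)}-1+o_P(\eta).\tag{4.3}$$

For the third step put $\sigma=\lambda_+\psi(t_c)$ and $\widetilde\Psi=(g\psi)'(t_c)\Psi=\lambda_+^2/(n\eta)$. Consider the model of Section 3 with parameters
$$h=n\widetilde\Psi(\lambda_+^{-1}-1),\qquad\beta=\widetilde\Psi/\sigma,\qquad\widetilde\alpha_i=\widetilde\Psi/(\sigma-\nu_i).$$
Its eigenvalues below $h$ are $\eta^{-1}\lambda_+^2(\lambda_+^{-1}-\lambda_j^{-1})$. Conditions (3.4) hold with tight constants, by Lemma 4.1 and because $\sum_i\nu_i\gtrsim n$ with high probability. Choose $\xi$ with $g\psi=\sigma+\widetilde\Psi\omega$. Then $\xi=t_c+\Psi(\omega+o(1))$, so (4.2) and (4.3) give $\zeta(\omega)\to\zeta_{\alpha^*}(\omega)$ in probability. By Skorokhod's representation along subsequences, we may apply Theorem 3.1 conditionally on the $\nu_i$. This proves Theorem 2.4 in the present case.

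We record the result in a form suited to comparison. From now on put $x_j=(\lambda_j-\lambda_+)/\eta$ and
$$\widehat\psi(\lambda)=\frac1n\Big(\sum_j\frac{\lambda_j}{\lambda_j-\lambda}+\frac{n-p-q}{1-\lambda}\Big),\quad S(z)=\frac{\widehat\psi(\lambda_++\eta z)-\psi(t_c)}{\psi'(t_c)\Psi},\quad\mathcal N=\sum_j\phi(x_j).$$
The Herglotz function $S$ has mass $\lambda_j/\lambda_+$ at $x_j$. The function called $S$ in Section 3, evaluated at $\eta^{-1}\lambda_+^2(\lambda_+^{-1}-\lambda^{-1})$, equals $(\lambda\widehat\psi(\lambda)-\sigma)/\widetilde\Psi$. Let $\mathfrak x_j$ be the poles of $S_{\alpha^*}$. By (3.1) we have shown, for Gaussian data and $r=0$, that
$$(S,\mathcal N)\Longrightarrow\Big(S_{\alpha^*},\ r+\sum_j\phi(\mathfrak x_j)\Big).\tag{4.4}$$
Conversely, by (3.1), (4.4) implies the conclusions of Theorem 2.4 for any $r$. It remains to prove (4.4) in general.

## 5. Linearization method and completion of the proofs

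### 5.1 The linearization

Let $\lambda=\lambda_++\eta z$ and $w=\lambda^{1/2}$. Define
$$\mathcal X=\begin{pmatrix}X&0\\0&Y\end{pmatrix},\quad\mathsf K=\begin{pmatrix}wI_n&-I_n\\-I_n&wI_n\end{pmatrix},\quad H=\begin{pmatrix}0&\mathcal X\\\mathcal X^\top&-\mathsf K^{-1}\end{pmatrix},\quad G=H^{-1}.$$
The upper left block of $G$ is $G_L=(\mathcal X\mathsf K\mathcal X^\top)^{-1}$. Up to a real term independent of $z$, the function $L=\operatorname{Tr}\log(\mathcal X\mathsf K\mathcal X^\top)-(p-q)\log w$ equals $\sum_j\log(z-x_j)$. So $\mathcal N=\pi^{-1}\operatorname{Im}(2L(\mathrm i)-L(2\mathrm i))$.

The lower right block of $G$ is $-\mathcal B$, where $\mathcal B$ is the inverse of the compression of $\mathsf K^{-1}$ to $\ker X\oplus\ker Y$. The cosines of the principal angles between these kernels are the $\sqrt{\lambda_j}$ and $n-p-q$ ones. Hence
$$\mathcal B=\sum_k\frac{1-w^2}{\varrho_k-w}\mathbf u_k\mathbf u_k^\top.\tag{5.1}$$
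Each pair of principal vectors $\mathbf e,\mathbf e'$ with cosine $\varrho$ contributes $\varrho_k=\pm\varrho$ and $\mathbf u_k=(\mathbf e,\mp\mathbf e')/\sqrt2$. The remaining $p-q$ directions of $\ker Y$ have $\varrho_k=0$. Every coefficient in (5.1) has nonnegative imaginary part. The block traces of $\mathcal B$, divided by $n$, form the matrix $B(\lambda,\widehat\psi(\lambda))$, where
$$B(\lambda,\psi)=(1-\lambda)\begin{pmatrix}(\psi-1+c_1)/w&-\psi\\-\psi&(\psi-1+c_2)/w\end{pmatrix}.\tag{5.2}$$

With $B=B(\lambda_+,\psi(t_c))$, define the real matrices
$$\Pi_L=\begin{pmatrix}B_{11}I_p&B_{12}R\\B_{12}R^\top&B_{22}I_q\end{pmatrix}^{-1},\qquad\Pi=\Pi_L\oplus(-B\otimes I_n).$$
The matrix $\Pi_L^{-1}$ splits into $p-q$ scalar blocks and $q$ blocks of size two. The latter have positive diagonal entries and determinants $B_{12}^2(t_c-t_i)$. Also $\det B=B_{12}^2(t_c-1)$. Therefore
$$\|\Pi^{-1}\|\lesssim1,\qquad\|\Pi\|_2^2\lesssim n,\qquad\|\Pi\|_3\lesssim\Psi^{-1}.\tag{5.3}$$

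### 5.2 Gaussian estimates

For Gaussian data, rows of $\mathcal X$ in different blocks are independent. Let $\mathcal I$ be a union of boundedly many blocks, and let $(\mathcal I)$ now denote removal of these rows. Then
$$(G_{\mathcal I\mathcal I})^{-1}=\mathcal X_{\mathcal I}\mathcal B^{(\mathcal I)}\mathcal X_{\mathcal I}^\top=:\Pi_{\mathcal I}^{-1}+\delta_{\mathcal I}.$$
For fixed $z$, (5.1) gives $n^{-1}\|\mathcal B\|_2\lesssim\Psi(1+|S(z)|)$. Together with (5.2), this shows that, conditionally on the other rows,
$$(\mathbb E\|\delta_{\mathcal I}\|^k)^{1/k}\le C_k\Psi\big(1+|S^{(\mathcal I)}(z)|\big).\tag{5.4}$$

Let $\mathcal I$ consist of the first $r$ blocks of size two. Removing them changes $c_1,c_2,t_c,\lambda_+$ by $O(1/n)$, which is negligible, so Section 4 applies to the remaining rows. Since $\Psi\|\Pi_{\mathcal I}\|\to0$, (5.4) gives $\|\Pi_{\mathcal I}\|\|\delta_{\mathcal I}\|=o_P(1)$. The matrix $\Pi_{\mathcal I}$ has exactly $r$ negative eigenvalues. Hence, for each $z$,
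$$\operatorname{Im}(L-L^{(\mathcal I)})=\operatorname{Im}\operatorname{Tr}\log(\Pi_{\mathcal I}^{-1}+\delta_{\mathcal I})=\pi r+o_P(1).$$
These harmonic functions are uniformly bounded, so $(L-L^{(\mathcal I)})'=o_P(1)$. Thus $S=S^{(\mathcal I)}+o_P(1)$ and $\mathcal N=\mathcal N^{(\mathcal I)}+r+o_P(1)$. This proves (4.4) for Gaussian data and all $r$.

Write $G_{\mathbf{ab}}=\mathbf a^\top G\mathbf b$.

**Lemma 5.1.** Let the data be Gaussian. Fix $z\in\mathbb C_+$ and $\varepsilon>0$, and let $\mathcal V$ be a deterministic set of $n^{O(1)}$ real vectors. With probability tending to one,
$$|G_{\mathbf{ab}}-\Pi_{\mathbf{ab}}|\le n^\varepsilon\Psi\|\Pi\mathbf a\|\|\Pi\mathbf b\|\qquad\text{for all }\mathbf a,\mathbf b\in\mathcal V.$$

*Proof.* Put $y=\log n$. By (4.4) and the monotonicity of $y\operatorname{Im}S(\mathrm iy)$, there are $K_n\to\infty$ such that the event
$$\mathcal E=\{|S(z)|\le\log n,\ y\operatorname{Im}S(\mathrm iy)\ge K_n\}$$
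has probability tending to one. In this proof, $\prec$ means a bound that holds with high probability on $\mathcal E$, up to a factor $n^{\varepsilon'}$ for every $\varepsilon'>0$.

Let $\mathcal I$ contain at most two blocks. By interlacing, on $\mathcal E$ the function $S^{(\mathcal I)}$ satisfies the same two inequalities up to additive constants. So (5.4) gives $\|\delta_{\mathcal I}\|\prec\Psi$.

In (5.1) for $\mathcal B^{(\mathcal I)}$, keep only the terms with $\varrho_k$ in a small fixed neighbourhood of $\sqrt{\lambda_+}$. This gives
$$\operatorname{Im}\delta_{\mathcal I}\gtrsim\Psi y^{-2}\sum_j\theta_j\mathbf w_j\mathbf w_j^\top,\qquad\theta_j=\frac{y^2}{(x_j^{(\mathcal I)})^2+y^2}.$$
The vectors $\mathbf w_j=\sqrt n\,\mathcal X_{\mathcal I}\mathbf u_j$ are conditionally independent Gaussians with covariances $\sim1$. The discarded points contribute $O(n\eta^2y^2)=o(1)$ to $y\operatorname{Im}S^{(\mathcal I)}(\mathrm iy)$, so $\sum_j\theta_j\to\infty$. Now (3.5) yields $\|G_{\mathcal I\mathcal I}\|\le\|(\operatorname{Im}\delta_{\mathcal I})^{-1}\|\prec\Psi^{-1}$.

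Let $\mathcal T=\Pi_L^{-1}(G_L-\Pi_L)\Pi_L^{-1}$. Since $\mathcal T_{\mathcal I\mathcal I}=-\delta_{\mathcal I}+\delta_{\mathcal I}G_{\mathcal I\mathcal I}\delta_{\mathcal I}$, every entry of $\mathcal T$ is $\prec\Psi$. Both the law and $\mathcal E$ are invariant under independent sign changes of the blocks. Khintchine's inequality for quadratic forms gives $|\mathcal T_{\mathbf{ab}}|\prec\Psi\|\mathbf a\|\|\mathbf b\|$. This proves the claim for $G_L$.

For the other blocks we use invariance under $(X,Y)\mapsto(XO,YO)$, with $O$ Haar orthogonal. For unit vectors it gives $|(\mathcal B-B(\lambda,\widehat\psi)\otimes I_n)_{\mathbf{ab}}|\prec n^{-1}\|\mathcal B\|_2\prec\Psi$. Finally, let $\mathbf a$ lie in the first $p+q$ coordinates, and let $\mathbf v$ be the lower part of $G\mathbf a$. From $\operatorname{Im}G=-G^*(\operatorname{Im}H)G$ we get
$$\|\mathbf v\|^2\lesssim\eta^{-1}|\operatorname{Im}G_{\mathbf{aa}}|\prec n\Psi^2\|\Pi\mathbf a\|^2.$$
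Rotation invariance gives $|\mathbf b^\top\mathbf v|\prec n^{-1/2}\|\mathbf b\|\|\mathbf v\|$, which finishes the proof. ∎

### 5.3 Proof of Theorem 2.4

Let $\partial=\partial/\partial Z_{i\mu}$. Then
$$\partial H=\sum_{a=1,2}\big(\mathbf t_i^a(\mathbf f_\mu^a)^\top+\mathbf f_\mu^a(\mathbf t_i^a)^\top\big),$$
where $\mathbf t_i^a$ is the $i$-th column of $T_a$ and $\mathbf f_\mu^a$ is the $\mu$-th coordinate vector of the $a$-th copy of $\mathbb R^n$. Put $\kappa_i=\mathbb Ez_i^3$. Let $\mathcal V$ consist of the nonzero vectors among
$$\mathbf t_i^a,\qquad\mathbf f_\mu^a,\qquad\sum_\mu\mathbf f_\mu^a,\qquad\sum_i\kappa_i\Pi_{\mathbf t_i^b\mathbf t_i^c}\mathbf t_i^a.\tag{5.5}$$
By (5.3), they all have norm $O(\sqrt n)$.

Fix finitely many spectral points, including $\mathrm i$ and $2\mathrm i$. At these points, let $\mathcal Y_s$ run over the real and imaginary parts of
$$\frac{G_{\mathbf{ab}}-\Pi_{\mathbf{ab}}}{\Psi\|\Pi\mathbf a\|\|\Pi\mathbf b\|},\qquad\mathbf a,\mathbf b\in\mathcal V.$$
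By (5.2), the values of $S$ are affine functions of the $\mathcal Y_s$ with coefficients bounded in $\ell^1$. We call the $\mathcal Y_s$ and $\mathcal N$ *observables*.

Let $\Phi$ be a bounded function of $\mathcal N$ and of these values of $S$, with bounded derivatives. Let $\rho$ be smooth and decreasing, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Define
$$F(Z)=\Phi\cdot\rho\Big(\sum_s(n^{-\varepsilon}\mathcal Y_s)^{2k}\Big),$$
where $\varepsilon$ is small and $k=k(\varepsilon)$ is large. The cutoff vanishes near rank-deficient data, so $F$ extends to a smooth function of $Z$. For Gaussian data the cutoff equals $1$ with probability tending to one, by Lemma 5.1. We show that $\mathbb EF$ is asymptotically the same for our data. The choice $\Phi=1$ then shows that the cutoff tends to $1$ in probability, and (4.4) follows.

**Step 1: derivatives of observables.** Assume that all $|\mathcal Y_s|\le2n^\varepsilon$, and write $\preceq$ for bounds up to a factor $n^{C\varepsilon}$. We claim that
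$$|\partial\mathcal O|\preceq\Psi^{-1},\qquad\Big|\sum_{i,\mu}\kappa_i\prod_l\partial^{j_l}\mathcal O_l\Big|\preceq\frac n\Psi\ \text{ if }\sum_lj_l=3,\qquad\sum_{i,\mu}\prod_l|\partial^{j_l}\mathcal O_l|\preceq\frac n{\Psi^2}\ \text{ if }\sum_lj_l=4,\tag{5.6}$$
for any observables and any $j_l\ge1$.

Put $r_i=1+\max_a\|\Pi\mathbf t_i^a\|$. By (5.3) and Jensen's inequality, $\sum_ir_i^2\lesssim n$ and $\sum_ir_i^3\lesssim\Psi^{-3}$. Abbreviate $\mathbf t_i^a$ and $\mathbf f_\mu^a$ by $i$ and $\mu$. Normalize the vectors $\mathbf a$ that occur in the given observables by $\|\Pi\mathbf a\|=1$. Taking maxima over these vectors, put
$$u_i=\Psi r_i+\max|\Pi_{\mathbf ai}|,\qquad v_\mu=\Psi+\max|\Pi_{\mathbf a\mu}|.$$
The second terms have bounded $\ell^2$ norms. Hence $\sum u_i^3+\sum v_\mu^3\lesssim1$ and $\sum u_i^2+\sum v_\mu^2\lesssim n\Psi^2$. We have
$$|G_{\mathbf ai}|\preceq u_i,\quad|G_{\mathbf a\mu}|\preceq v_\mu,\quad|G_{ii}|\preceq r_i,\quad|G_{i\mu}|\preceq\Psi r_i,\quad|G_{\mu\mu}|\preceq1.$$
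The identity $\partial G=-G(\partial H)G$ now gives
$$|\partial\mathcal O|\preceq D_1:=\frac{u_iv_\mu}\Psi,\qquad|\partial^j\mathcal O|\preceq r_i^{j/2-1}D_2\ \ (j\ge2),\qquad D_2:=\frac{u_i^2+r_iv_\mu^2}\Psi.\tag{5.7}$$
This also holds for $\mathcal N$. Indeed, $\partial^j\mathcal N$ is a combination of terms $\operatorname{Im}\operatorname{Tr}(G\,\partial H)^j$, and $\Pi$ is real. These terms are $\preceq\Psi r_i$ for $j=1$ and $\preceq\Psi r_i^{j/2+1}$ for $j\ge2$.

Using $r_i\le u_i/\Psi$, Cauchy–Schwarz and (4.1), we find
$$\sum_{i,\mu}(D_1^4+D_2^2+r_iD_2)\lesssim n\Psi^{-2},\qquad\sum_{i,\mu}(D_1^3+D_1D_2)\lesssim n\Psi^{-1}.$$
Since $\sqrt{r_i}D_1\le D_2$, this proves (5.6) except for the sum $\sum\kappa_i\partial^3\mathcal O$.

For $\mathcal O=\mathcal Y_s$, a term of $\partial^3\mathcal O$ with an interior factor $G_{i\mu}$ is $\preceq\Psi r_iD_2$, and its sum is $\preceq n/\Psi$. The other terms factorize as
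$$\Psi^{-1}\Big(\sum_i\kappa_iG_{\mathbf ai}G_{ii}\Big)\Big(\sum_\mu G_{\mu\mu}G_{\mu\mathbf b}\Big).$$
Replace $G_{ii}$ and $G_{\mu\mu}$ by the entries of $\Pi$. The errors in the two brackets are $\preceq\Psi\sum u_ir_i^2\lesssim\sqrt n$ and $\preceq\Psi\sum v_\mu\lesssim\sqrt n$. The main terms are entries of $G$ at vectors from (5.5), and are $\preceq\sqrt n$. So the product is $\preceq n/\Psi$.

For $\mathcal O=\mathcal N$, the terms are $G_{i\mu}^3$ and $G_{ii}G_{\mu\mu}G_{i\mu}$. The former sum to $\preceq n$. For the latter, the same replacement gives $|\sum_\mu G_{\mu\mu}G_{i\mu}|\preceq n\Psi^2r_i$, so the total is $\preceq n^2\Psi^2\lesssim n/\Psi$. This proves (5.6).

**Step 2: interpolation.** Let $Z^\theta$ have independent entries, each drawn from its original law with probability $\theta$ and from $N(0,1/n)$ otherwise. The derivative in $\theta$ is the sum of the effects of exchanging one entry. Taylor expansion gives
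$$\Big|\frac{\mathrm d}{\mathrm d\theta}\mathbb EF(Z^\theta)\Big|\preceq n^{-3/2}\,\mathbb E\Big|\sum_{i,\mu}\kappa_i\partial^3F\Big|+n^{-2}\,\mathbb E\sum_{i,\mu}\sup|\partial^4F|+n^{-1}.$$
The supremum is over the segment $|Z_{i\mu}|\le n^{-1/2+\varepsilon}$, with the other entries fixed. Larger entries are negligible by Assumption 2.1 (iii), because the derivatives of $F$ are polynomially bounded.

If a segment meets the support of $F$, the first bound in (5.6) and continuity show that each observable varies by at most one on it. Regard $F$ as a function of the observables. By Hölder's inequality, for large $k$ the sum of the absolute values of its partial derivatives of order at most four is $\preceq1$. This remains true if each is maximized over an $\ell^\infty$-ball of radius two about a point of the support. The bounds (5.7) are deterministic, so they hold along the segments. The chain rule and (5.6) give
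$$\Big|\frac{\mathrm d}{\mathrm d\theta}\mathbb EF(Z^\theta)\Big|\preceq(n\Psi^2)^{-1/2}.$$
For small $\varepsilon$ this tends to zero by (4.1). ∎

### 5.4 Proof of Theorem 2.5

Now $\|\Pi\|\lesssim1$ and $\Psi\sim n^{-1/3}$. Choose $\varphi_n\to0$ slowly and set entries larger than $\varphi_n$ in absolute value to zero. With probability tending to one nothing changes. The first three moments of each entry change by $O(n^{-2})$, and the fourth moment is now $O(n^{-2}\log n)$.

Let $Z'$ have independent two-point entries of size $O(n^{-1/2})$ with the original first three moments. Section 5.3 applies to $Z'$. Let $\mathbf a,\mathbf b$ range over the $\mathbf t_i^a$ and $\mathbf f_\mu^a$. Take as the new $\mathcal Y_s$ the real and imaginary parts of $G_{\mathbf{ab}}/C_0$, together with the numbers $\|G\mathbf a\|^2/(n^{1+3\varepsilon}\Psi^2)$. For $Z'$ and a large constant $C_0$, they are all at most $1/4$ with probability tending to one. Put
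$$F=\Phi\cdot\rho\Big(\sum_s\mathcal Y_s^{2k}\Big),\qquad k=\lceil10\log n\rceil.$$

Suppose that all $|\mathcal Y_s|\le2$, and let $1\le j\le4$. For an observable $\mathcal Y_s$ involving $\mathbf a$, the resolvent identity gives
$$|\partial^j\mathcal Y_s|\lesssim e_{i\mu}:=\sum_a\big(|G_{\mathbf a\mathbf t_i^a}|+|G_{\mathbf a\mathbf f_\mu^a}|\big)\lesssim1,\qquad\sum_{i,\mu}e_{i\mu}\lesssim n^{3/2}\|G\mathbf a\|\preceq n^2\Psi.$$
By (5.2) and Cauchy–Schwarz, $|\partial^jS|\preceq\Psi$. Since $|\operatorname{Im}G_{\mathbf{ab}}|\lesssim\eta\|G\mathbf a\|\|G\mathbf b\|\preceq\Psi$, also $|\partial^j\mathcal N|\preceq\Psi$.

Consider a segment $|Z_{i\mu}|\le\varphi_n$ that meets the support of $F$. On it each $\mathcal Y_s$ varies by $o(1)$, and $e_{i\mu}$ varies by at most a factor two, by Gronwall's inequality. Thus each weight $|\mathcal Y_s|^{2k-j}$ in the chain rule either changes by a factor $(1+o(1))^{2k}=n^{o(1)}$ or stays below $n^{-10}$. The weights have sum $n^{o(1)}$. Interpolating between the truncated matrix and $Z'$ as before, we obtain
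$$|\mathbb EF(Z)-\mathbb EF(Z')|\lesssim\frac{\log n}{n^2}\sup_\theta\mathbb E\sum_{i,\mu}\max_{1\le j\le4}\sup|\partial^jF|\preceq\Psi.$$
This proves (4.4), and hence the theorem. ∎

## Appendix A. Proof of Lemma 3.4

Here $\mathsf W=h-\theta\sum_{i\le M}\mathbf g_i\mathbf g_i^\top$ with $\theta=\alpha_0\beta/(\alpha_0-\beta)$. We have $M\alpha_0^2=N\beta^2+O(1)$. So $M\to\infty$ and $M/N\le1-c$.

We use the theorem of Feldheim and Sodin [12] in its point process form. It states that if $M\to\infty$ and $\limsup M/N<1$, then the smallest eigenvalues $\ell_1\le\ell_2\le\cdots$ of a real $M\times M$ white Wishart matrix with $N$ degrees of freedom satisfy
$$\Big(\frac{(\sqrt N-\sqrt M)^2-\ell_j}{(\sqrt N-\sqrt M)(M^{-1/2}-N^{-1/2})^{1/3}}\Big)_j\Longrightarrow(\mathfrak a_j)_j.$$
Let $\omega_c$ be the critical point of $\zeta$ in $(-1/\alpha_0,\infty)$. Put $z_+=\zeta(\omega_c)$ and $\gamma^3=\zeta''(\omega_c)/2$. By direct computation, the theorem says that $((x_j-z_+)/\gamma)_j\Rightarrow(\mathfrak a_j)_j$.

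We have $\zeta'(0)=O(1)$ and $\zeta''(0)\sim M\alpha_0^3$, while $|\zeta'''|\lesssim M\alpha_0^4$ for $|\omega|\le1/(2\alpha_0)$. Hence $\zeta\to Q$ locally uniformly, $\alpha_0\omega_c\to0$, $\gamma^3\to e_2$, $z_+\to\inf Q$ and $z_+=o(M\alpha_0)$.

For $z\in\mathbb C_+$ with $|z-z_+|\le cM\alpha_0$, the two solutions of $\zeta(\omega)=z$ are
$$\omega_{1,2}=\omega_c+\alpha_0^{-1}\,\chi\Big(\pm\alpha_0\sqrt{(z-z_+)/\gamma^3}\Big),$$
where $\chi(v)=v+O(v^2)$ is holomorphic and real on the real axis. Therefore
$$-\operatorname{Im}\omega_2\gtrsim\vartheta|\omega_1-\omega_2|,\qquad\vartheta:=\operatorname{Im}z/|z-z_+|.\tag{A.1}$$

We estimate $S$ by a loop equation, following the idea of [7]. Put $u=h-z$, $f_j=(x_j-z)^{-1}$ and $s=\sum_jf_j$, so that $S=s+(N-M)/u-1/\beta$. Then
$$\mathcal R:=(S-\omega_1)(S-\omega_2)=s^2+\frac{(N-M)s}u-\frac{us-M}{\theta u}.$$
The points $u_j=h-x_j$ have density proportional to $\prod_{i<j}|u_i-u_j|\prod_ju_j^{(N-M-1)/2}e^{-u_j/(2\theta)}$. Integration by parts with the vector field $(u_jf_j\overline{\mathcal R})_j$ gives
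$$\mathbb E\Big[\Big(\mathcal R-\frac su+\sum_jf_j^2\Big)\overline{\mathcal R}+2\sum_j\Big(f_j-\frac1u\Big)\overline{(2S-\omega_1-\omega_2)f_j^2}\Big]=0.$$

Both $|s/u|$ and $\sum_j|f_j|^2$ are $\lesssim\operatorname{Im}S/\operatorname{Im}z$. Put $D_k=|S-\omega_k|\operatorname{Im}z$ and $\Delta=|\omega_1-\omega_2|\operatorname{Im}z$. Since $\operatorname{Im}\omega_2<0$, we have $\operatorname{Im}z\operatorname{Im}S\le D_2$. Thus
$$\mathbb E(D_1D_2)^2\lesssim\mathbb E\big[D_2(D_1D_2+D_1+D_2)\big].$$
Using $D_2^2\le2D_1D_2+\Delta^2$ and Young's inequality, we get $\mathbb E(D_1D_2)^2\lesssim1+\Delta^2$. By (A.1), $D_1+\Delta\lesssim D_2/\vartheta$. So $\mathbb ED_1(D_1+\Delta)\lesssim(1+\Delta)/\vartheta$, and therefore
$$\mathbb E|S(z)-\omega_1(z)|\lesssim\frac{|z-z_+|}{(\operatorname{Im}z)^2}.\tag{A.2}$$

If $e_2>0$, then (A.2) shows that $S$ is tight. Any subsequential limit has poles $\min Q+e_2^{1/3}\mathfrak a_j$. At $\mathrm iy$ it differs by $O_P(1/y)$ from the root of $Q(\omega)=\mathrm iy$ in $\mathbb C_+$. This proves that $S_{\rm Ai}$ exists and that the limit is $S_Q$.

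If $e_2=0$, then $z_+\to-\infty$ and $\gamma\to0$. With probability tending to one, $S-\omega_1$ is holomorphic on the disc $|z|\le|z_+|/2$. By (A.2), the expected average of $|S-\omega_1|^{1/4}$ over the boundary circle is $O(|z_+|^{-1/4})$. By subharmonicity, $S-\omega_1\to0$ in probability on compact sets. Finally, $\omega_1(z)\to(z-e_0)/e_1$. ∎

## Appendix B. Proof of Lemma 4.1

Write $\mathsf M=\Xi+C\Gamma$, where $(\Xi,C)=(0,D^{1/2})$ in case (a) and $(\Xi,C)=((D^{1/2},0),1)$ in case (b).

In both cases $f$ is convex, and $f'(s_0)>0$ forces $\sum_i(s_0-d_i)^{-2}\lesssim n$. For a small constant $\varepsilon$ and $s\ge s_0-\varepsilon\Psi$, it follows that $u$ and $u'$ are bounded, that $f''\lesssim n^{-1}\Psi^{-3}=o(1/\Psi)$, and that $f'\sim1$. The function $m^\circ=m\circ f^{-1}$ then has bounded first derivative, and its second derivative is $O(n^{-1}\Psi^{-3})$.

**The largest eigenvalue.** Let $\mathbf g,\mathbf h$ be independent vectors with independent $N(0,1/n)$ entries. Slepian's inequality, in the form used by Gordon [13], gives
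$$\mathbb E\|\mathsf M\|\le\mathbb E\max_{\|\mathbf u\|=\|\mathbf v\|=1}\big(\mathbf u^\top\Xi\mathbf v+\mathbf g^\top C\mathbf u+\|C\mathbf u\|\,\mathbf h^\top\mathbf v\big).$$
Let $s>\max_id_i$. In case (a), Cauchy–Schwarz bounds the square of the maximum by $s\big(\mathbf g^\top D(s-D)^{-1}\mathbf g+\|\mathbf h\|^2\big)$, whose mean is $f(s)$.

In case (b), take $a,b>0$ with $ab=s$, and let $\Lambda=\begin{pmatrix}a&-\Xi\\-\Xi^\top&b\end{pmatrix}>0$. Completing the square gives
$$2\,\mathbb E\|\mathsf M\|\le a+b+\frac1n\operatorname{Tr}\Lambda^{-1}=\frac{s+c_2+u}a+\frac{s+c_1+u}b,$$
and the minimum of the right side is $2\sqrt{f(s)}$.

In both cases $\mathbb E\|\mathsf M\|\le\sqrt{f(s)}$. Take $s=s_0-\varepsilon\Psi$. Gaussian concentration gives $\max_i\mu_i\le f(s_0)-c\Psi$ with probability at least $1-e^{-cn\Psi^2}$.

**The Stieltjes transform.** For bounded $x\ge f(s_0)$ put $\widehat m(x)=n^{-1}\sum_i(x-\mu_i)^{-1}$ and
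$$\mathsf R=\begin{pmatrix}\sqrt x&-\mathsf M\\-\mathsf M^\top&\sqrt x\end{pmatrix}^{-1},\qquad m_1=\frac1n\operatorname{Tr}C^2\mathsf R_{11},\qquad m_2=\frac1n\operatorname{Tr}\mathsf R_{22}.$$
Bars denote expectations, taken with $\sqrt x+\mathrm in^{-10}$ in place of $\sqrt x$. We omit the negligible contributions of this regularization and of the exceptional event, so that $\|\mathsf R\|\lesssim\Psi^{-1}$. Gaussian integration by parts gives
$$\begin{pmatrix}\sqrt x-\bar m_2C^2&-\Xi\\-\Xi^\top&\sqrt x-\bar m_1\end{pmatrix}\mathbb E\mathsf R=1+\mathbb E\begin{pmatrix}(m_2-\bar m_2)C^2&n^{-1}C^2\mathsf R_{12}\\n^{-1}\mathsf R_{21}C^2&m_1-\bar m_1\end{pmatrix}\mathsf R.\tag{B.1}$$
In case (a) we use only the upper left block of (B.1), and we put $\bar s=\sqrt x/\bar m_2$. In case (b) we put $\bar s=(\sqrt x-\bar m_1)(\sqrt x-\bar m_2)$. In both cases $\bar s$ is a smooth function of $x$ and $\bar m=\mathbb E\widehat m$, equal to $f^{-1}(x)$ when $\bar m=m^\circ(x)$.

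Suppose that $|\bar m-m^\circ|\le\varepsilon'\Psi$ at $x$ and at $x+\Psi$, for a small constant $\varepsilon'$. Then $\bar s\ge s_0-\varepsilon\Psi$. So the inverse $\mathsf N$ of the deterministic matrix in (B.1) satisfies $\|\mathsf N\|_2^2\lesssim n$ and $\|\mathsf N\|_3\lesssim\Psi^{-1}$. Since $x-\mu_i\gtrsim\Psi$, we also have
$$\mathbb E\|\mathsf R\|_2^2\lesssim n+n\Psi^{-1}\big(\bar m(x)-\bar m(x+\Psi)\big)\lesssim n.$$

Multiply (B.1) by $\mathsf N$ and take block traces divided by $n$. By the Poincaré and Hölder inequalities, the last term contributes at most a constant times
$$\mathsf e:=n^{-3}\Psi^{-2}\|\mathsf N\|_2\big(\mathbb E\|\mathsf R\|_4^4\big)^{1/2}+n^{-2}\|\mathsf N\|_3\,\mathbb E\|\mathsf R\|_3^2\lesssim\eta\,(n\Psi^2)^{-1/3}.$$
Up to $O(\mathsf e)$, the resulting equation in case (a) is $x\bar m=c_2+u(\bar s)$. In case (b) the equations are
$$\bar m_1(\sqrt x-\bar m_2)=c_2+u(\bar s),\qquad\bar m_2(\sqrt x-\bar m_1)=c_1+u(\bar s).$$
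In both cases they give $x=f(\bar s)+O(\mathsf e)$ and $\bar m=m(\bar s)+O(\mathsf e)$. Since $f'\sim1$,
$$|\bar m(x)-m^\circ(x)|\lesssim\mathsf e=o(\eta).\tag{B.2}$$

This improves on the hypothesis, because $\eta\ll\Psi$. For $x\in[K,K+1]$ with $K$ a large constant, the bounds on $\bar s$, $\mathsf N$ and $\mathsf R$ hold trivially, so (B.2) holds there. By continuity, (B.2) holds for all $x\in[f(s_0),K+1]$.

Taking a second difference of (B.2) with step $\Psi$ gives $\mathbb E\|\mathsf R\|_3^3\lesssim\Psi^{-3}$. Together with the bound on $\mathbb E\|\mathsf R\|_2^2$, this proves the two $O_P$ estimates. Finally, the Poincaré inequality gives
$$\operatorname{Var}\widehat m(x)\lesssim n^{-3}\,\mathbb E\|\mathsf R\|_4^4\lesssim n^{-3}\Psi^{-4}=o(\eta^2).$$
With (B.2), this completes the proof. ∎
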